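\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\alg}[1]{\langle#1\rangle}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Finite Abelian algebras are dualizable: a short proof]{Finite Abelian algebras are dualizable:\\ a short proof with a linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $\cF$ of compatible relations \emph{dualizes} a finite algebra~$\bA$ if, for every subalgebra~$\bB$ of a power of~$\bA$, the only continuous maps $\Hom(\bB,\bA)\to A$ that preserve $\cF$ are the evaluations. Gillibert showed that a finite Abelian algebra in a congruence-modular variety is dualized by its compatible relations of arity $\max(4,1+\alpha^3)$, where $\alpha$ is the highest multiplicity of a prime factor of $|A|$.

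We derive this theorem from a single lemma on cosets in finite Abelian groups. The proof also lowers the arity to $\max(4,1+d)$, where $d\le\alpha$ is the least number of generators of the underlying group. An example shows that arity $\alpha$ can be necessary.
\end{abstract}

\maketitle

\section{Introduction}

Let~$\bA$ be a finite algebra. All algebras are nonempty, and a \emph{compatible relation} is the underlying set of a subalgebra of a finite power of~$\bA$. A set $\cF$ of such relations, together with the discrete topology, determines an \emph{alter-ego} $\alg{A;\cF}$.

Let~$\bB$ be a subalgebra of an arbitrary power of~$\bA$, and give $\Hom(\bB,\bA)\subseteq A^B$ the product topology. A map $\varphi\colon\Hom(\bB,\bA)\to A$ \emph{preserves} a relation $R\subseteq A^N$ if $(\varphi(h_1),\dots,\varphi(h_N))\in R$ whenever $(h_1(b),\dots,h_N(b))\in R$ for all $b\in B$. For each $b\in B$, the \emph{evaluation} $e_{\bB}(b)\colon h\mapsto h(b)$ is continuous and preserves every relation. Since the morphisms to~$\bA$ separate the points of $B$, the map $e_{\bB}$ embeds~$\bB$ into the algebra of continuous maps preserving $\cF$. One says that $\alg{A;\cF}$ \emph{dualizes}~$\bA$ if this embedding is onto for every~$\bB$, and that~$\bA$ is \emph{dualizable} if this happens for some~$\cF$.

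Bentz and Mayr asked in \cite[Problem~6.1]{BM} whether all finite Abelian algebras in congruence-modular varieties are dualizable. Positive answers were found independently by Kearnes and Szendrei \cite{KS} and by Gillibert \cite[Theorem~5.9]{G}, the latter in the following quantitative form.

\begin{theorem*}[Gillibert]
A finite Abelian algebra~$\bA$ in a congruence-modular variety is dualized by its compatible relations of arity $\max(4,1+\alpha^3)$, where $\alpha$ is the highest multiplicity of a prime factor of $|A|$.
\end{theorem*}

Kearnes and Szendrei obtain dualizability from a much more general theorem, based on the structure of critical relations of algebras with a parallelogram term. Gillibert's proof is more direct, and is the closest to the one given here. He represents each meet-irreducible relation as a fiber of a morphism from $\bA^n$ to a subdirectly irreducible algebra. He bounds the size of that algebra by a result of Kearnes, builds and counts an auxiliary group of morphisms, and factors the original morphism through a bounded power of~$\bA$. He concludes by entailment and the duality compactness theorem of Willard \cite{W} and Z\'adori \cite{Z}. The same factorization, with the same cubic bound, is used by Bentz, Gillibert, and Sequeira \cite{BGS} on the way to strong dualizability.

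In this paper we separate a point from a relation by a \emph{character of the group} $A^n$. A character need not respect the operations of~$\bA$, but this is harmless: it factors through a map $A^n\to A^{d+1}$ that does respect them, where $d$ is the number of generators of the group $A$. As a result we need no congruences, no subdirectly irreducible algebras, and no counting of morphisms, and $\alpha^3$ is replaced by $d\le\alpha$. We also quote no theorem of duality theory. The only results taken for granted are Herrmann's description of Abelian algebras, the cyclic decomposition of finite Abelian groups, and Tychonoff's theorem.

The idea of factoring through terms in $x-y+z$, and the form of these terms, come from \cite[Lemma~5.7]{G}. The reduction to a finite subalgebra by compactness is in the spirit of \cite{W,Z}. The use of characters has a linear analogue in operator theory, where $k$-reflexivity of a space of operators is tested by annihilating functionals of rank at most $k$ (see \cite{Az}).

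\section{Basic concepts}

The following reformulation is standard in duality theory, for which the general reference is \cite{CD}.

\begin{lemma}\label{L:local}
A map $\varphi\colon\Hom(\bB,\bA)\to A$ preserves all $N$-ary compatible relations if and only if, on each set of at most $N$ morphisms, it agrees with some evaluation.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_N$ be morphisms, not necessarily distinct. The smallest relation containing $(h_1(b),\dots,h_N(b))$ for all $b\in B$ is the image of the morphism $(h_1,\dots,h_N)\colon\bB\to\bA^N$, and this image is compatible. So both conditions say that $(\varphi(h_1),\dots,\varphi(h_N))$ always lies in this image.
\end{proof}

\begin{definition}
An algebra~$\bA$ is \emph{affine} over an Abelian group $\alg{A;+}$ if the map $t(x,y,z)=x-y+z$ is both a term operation of~$\bA$ and a morphism $\bA^3\to\bA$.
\end{definition}

As in \cite{G}, the hypothesis on~$\bA$ enters only through the following theorem of \cite{H}; see also \cite[Corollary~5.9]{FM}.

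\begin{theorem}[Herrmann]\label{T:Herrmann}
Every Abelian algebra~$\bA$ in a congruence-modular variety is affine over some Abelian group $\alg{A;+}$.
\end{theorem}

A compatible relation of an affine algebra is nonempty and closed under $x-y+z$, so it is a coset of a subgroup of $A^n$. Moreover, for all integers $u_1,\dots,u_n$, the operation
\begin{equation}\label{E:term}
x_1+\sum_{i=1}^n u_i(x_i-x_1)
\end{equation}
is a term in $t$. Indeed it is reached from $x_1$ by repeating the steps $y\mapsto t(y,x_1,x_i)$ and $y\mapsto t(y,x_i,x_1)$.

A \emph{character} of a finite Abelian group $G$ is a group morphism $G\to\QQ/\ZZ$. We need three consequences of the decomposition $G\cong\ZZ_{m_1}\times\dots\times\ZZ_{m_r}$, where $1<m_1\mid\dots\mid m_r$.
\begin{enumerate}
\item[(a)] The group of characters of $G$ is isomorphic to $G$.
\item[(b)] For each nonzero $g\in G$, some character is nonzero at $g$.
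\item[(c)] If every prime factor of $|G|$ has multiplicity at most $\alpha$, then $G$ is generated by $\alpha$ elements.
\end{enumerate}
Facts (a) and (b) are checked on each cyclic factor. For (c), if a prime $q$ divides $m_1$, then $q^r$ divides $|G|$, so $r\le\alpha$.

\section{Separating a point from a coset}

The next lemma shows that $d+1$ terms in $t$ suffice to detect that a point of $A^n$ lies outside a coset, however large $n$ is.

\begin{lemma}\label{L:separate}
Let $\alg{A;+}$ be a finite Abelian group generated by $d$ elements. Let $n\ge1$, let $R$ be a coset of a subgroup of $A^n$, and let $\vec a\in A^n\setminus R$. Then there is a map $p=(p_0,\dots,p_d)\colon A^n\to A^{d+1}$, whose components are terms in $t$, such that $p(\vec a)\notin p(R)$.
\end{lemma}

\begin{proof}
Write $R=\vec r+H$, with $H$ a subgroup. Applying (b) to the class of $\vec a-\vec r$ in $A^n/H$, we get a character $\chi$ of $A^n$ that is constant on $R$ and takes a different value at~$\vec a$. It is enough to find $p$ such that $p(\vec x)$ determines $\chi(\vec x)$.

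We have $\chi(\vec x)=\sum_{i=1}^n\chi_i(x_i)$ for some characters $\chi_i$ of $A$. By (a), the characters of $A$ have generators $\psi_1,\dots,\psi_d$, so $\chi_i=\sum_{j=1}^d u_{ij}\psi_j$ with integers $u_{ij}$. Set
\[
p_0(\vec x)=x_1\,,\qquad p_j(\vec x)=x_1+\sum_{i=1}^n u_{ij}(x_i-x_1)\quad\text{for $1\le j\le d$.}
\]
These are terms in $t$, being of the form \eqref{E:term}, and
\[
\chi(\vec x)-\chi(x_1,\dots,x_1)=\sum_{i=1}^n\sum_{j=1}^d u_{ij}\psi_j(x_i-x_1)=\sum_{j=1}^d\psi_j\big(p_j(\vec x)-x_1\big)\,.
\]
Since $x_1=p_0(\vec x)$, this expresses $\chi(\vec x)$ as a function of $p(\vec x)$.
\end{proof}

\section{Main theorem}

By Theorem~\ref{T:Herrmann}, the following statement applies to every finite Abelian algebra in a congruence-modular variety. Its last assertion contains Gillibert's theorem.

\begin{theorem}\label{T:main}
Let~$\bA$ be a finite algebra, affine over an Abelian group generated by $d$ elements. Let $N\ge\max(4,1+d)$, and let $\cF$ consist of all $N$-ary compatible relations. Then $\alg{A;\cF}$ dualizes~$\bA$.

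In particular, if every prime factor of $|A|$ has multiplicity at most $\alpha$, then one may take $N=\max(4,1+\alpha)$, or $N=\max(4,1+\alpha^3)$.
\end{theorem}

\begin{proof}
The last assertion follows from the first by (c). Let~$\bB$ be a subalgebra of a power of~$\bA$, set $X=\Hom(\bB,\bA)$, and let $\varphi\colon X\to A$ be a continuous map preserving~$\cF$. We must show that $\varphi$ is an evaluation.

\smallskip
\emph{Step 1: $\varphi$ commutes with $t$.} Let $f,g,h\in X$. Since $t$ is a morphism, $f-g+h$ belongs to $X$. Since $N\ge4$, Lemma~\ref{L:local} gives an evaluation that agrees with $\varphi$ at $f$, $g$, $h$, and $f-g+h$. Hence $\varphi(f-g+h)=\varphi(f)-\varphi(g)+\varphi(h)$. It follows that $X$ is closed under all terms in $t$, and that $\varphi$ commutes with them.

\smallskip
\emph{Step 2: reduction to a finite subalgebra.} The set $X$ is closed in $A^B$, being defined by conditions that each involve finitely many coordinates. So $X^{d+1}$ is compact. For $b\in B$, the set
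\[
U_b=\setm{(h_0,\dots,h_d)\in X^{d+1}}{\varphi(h_j)=h_j(b)\text{ for all }j}
\]
is open, because $\varphi$ is continuous. Since $N\ge d+1$, these sets cover $X^{d+1}$ by Lemma~\ref{L:local}. So there are $b_1,\dots,b_k\in B$, with $k\ge1$, such that $U_{b_1},\dots,U_{b_k}$ cover $X^{d+1}$. The subalgebra~$\bC$ generated by $b_1,\dots,b_k$ is finite, as~$\bA$ has only finitely many $k$-ary term operations. Write $C=\{c_1,\dots,c_n\}$.

\smallskip
\emph{Step 3: $\varphi$ is the evaluation at some $c_i$.} Suppose not, and choose for each $i$ a morphism $f_i\in X$ with $\varphi(f_i)\ne f_i(c_i)$. Set
\[
f=(f_1,\dots,f_n)\colon\bB\to\bA^n\,,\qquad \vec a=(\varphi(f_1),\dots,\varphi(f_n))\,.
\]
Then $f(C)$ is a compatible relation, hence a coset, and $\vec a\notin f(C)$. Lemma~\ref{L:separate} gives a tuple $p=(p_0,\dots,p_d)$ of terms in $t$ with $p(\vec a)\notin p(f(C))$.

By Step~1, each $h_j=p_j(f_1,\dots,f_n)$ belongs to $X$ and satisfies $\varphi(h_j)=p_j(\vec a)$. By Step~2, $(h_0,\dots,h_d)\in U_c$ for some $c\in C$. Therefore
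\[
p_j(\vec a)=\varphi(h_j)=h_j(c)=p_j(f(c))\quad\text{for all $0\le j\le d$.}
\]
So $p(\vec a)\in p(f(C))$, a contradiction.
\end{proof}

We close with an example, not needed for the proof, which shows that for $\alpha\ge3$ the bound $1+\alpha$ exceeds the best possible one by at most $1$.

\begin{remark}
For every prime $q$ and every $\alpha\ge2$, there is an affine algebra of size $q^\alpha$ that is not dualized by its compatible relations of arity less than $\alpha$.

Let $A$ be the vector space $\ZZ_q^\alpha$, with standard basis $\varepsilon_1,\dots,\varepsilon_\alpha$, and write $x(i)$ for the $i$th coordinate of $x\in A$. The operations of~$\bA$ are $t$, all constants, and the linear maps $\pi_i(x)=x(i)\varepsilon_1$ for $1\le i\le\alpha$. Let $L$ be the line spanned by $\varepsilon_1$, and let $B\subseteq A^\alpha$ be the kernel of the nonzero linear form
\[
\lambda(x_1,\dots,x_\alpha)=\sum_{i=2}^\alpha\big(x_i(i)-x_1(i)\big)\,.
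\]
This subspace contains the constant tuples and $L^\alpha$, so it underlies a subalgebra~$\bB$.

For $u\in\ZZ_q^\alpha$, define $h_u\colon A^\alpha\to A$ by $h_u(\vec x)=\sum_j u_jx_j$. A morphism $h\colon\bB\to\bA$ is linear, and it maps $L^\alpha$ into $L$ because it commutes with $\pi_1$. So it agrees on $L^\alpha$ with a unique $h_u$. For $\vec x\in B$ and all $i$, we then have $\pi_ih(\vec x)=h(\pi_i\vec x)=h_u(\pi_i\vec x)=\pi_ih_u(\vec x)$, so $h=h_u|_B$. As $h$ fixes the constants, $\sum_ju_j=1$.

Fix $\vec z\in A^\alpha\setminus B$, and define $\varphi$ on the finite set $\Hom(\bB,\bA)$ by $\varphi(h_u|_B)=h_u(\vec z)$. Its values at the $\alpha$ projections show that it is not an evaluation. Now take any $\alpha-1$ morphisms $h_u|_B$, and a nonzero $w\in\ZZ_q^\alpha$ such that $\sum_ju_jw_j=0$ for each of them. Since $\sum_ju_j=1$, the vector $w$ is not constant, say $w_i\ne w_1$. Each of the chosen $h_u$ vanishes at $\vec y=(w_1\varepsilon_i,\dots,w_\alpha\varepsilon_i)$, while $\lambda(\vec y)=w_i-w_1\ne0$. Hence $\vec z+s\vec y\in B$ for some $s\in\ZZ_q$, and the evaluation at this point agrees with $\varphi$ on the chosen morphisms. By Lemma~\ref{L:local}, $\varphi$ preserves all compatible relations of arity less than $\alpha$.
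\end{remark}

\end{document}
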